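\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\delt}{\partial_t}
\newcommand{\intO}{\int_\Omega}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Div}{div}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

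\title[Well-posedness of a biomembrane model]
{Pattern formation in biomembranes:\\
Well-posedness from a single approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the biomembrane model of Knopf, Pe\v{s}i\'c and Trautwein, which couples a
Cahn--Hilliard equation to a fourth-order equation for the membrane height. We give a short
proof of their existence theorems that treats regular and singular potentials together. The
approximate problem is an ordinary differential equation: we discard all frequencies above
$n$ and regularize the monotone nonlinearity so that its Lipschitz constant is $n$. Since
these two numbers agree, all bounds are uniform and one passage to the limit suffices. The
argument needs no growth or coercivity condition on the convex part of the potential, and it
yields the energy inequality with the full dissipation. Continuous dependence, uniqueness and
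higher regularity are proved as well.
\end{abstract}

\maketitle

\section{Introduction}

We revisit the well-posedness of a gradient flow that describes the formation of lipid
domains in a two-phase membrane. Its energy goes back to Komura, Shimokawa and Andelman
\cite{KSA}. In the anisotropic form used by Knopf, Pe\v{s}i\'c and Trautwein \cite{KPT}, it is
\begin{equation}\label{F}
F(u,h)=\intO\Big(\frac1\eps W(u)+\frac\eps2|\nabla u|^2+\frac12G\nabla h\cdot\nabla h
+\frac\kappa2|\Delta h|^2-L\nabla h\cdot\nabla u\Big)\dx ,
\end{equation}
where $\Omega$ is the flat torus, $u$ describes the lipid composition and $h$ is the height
of the membrane. The potential $W=W_1+W_2$ has a convex part $W_1$, which may take the value
$+\infty$, and a part $W_2$ with Lipschitz derivative. Steepest descent of $F$, measured in
$H^{-1}$ for $u$ and in $L^2$ for $h$, leads to
\begin{subequations}\label{PDE}
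\begin{align}
\delt u&=\Delta\mu,\label{PDE:1}\\
\mu&=-\eps\Delta u+\eps^{-1}\big(\xi+W_2'(u)\big)+\Div(L\nabla h),
\qquad \xi\in\partial W_1(u),\label{PDE:2}\\
\delt h&=\Div(G\nabla h)-\kappa\Delta^2h-\Div(L\nabla u)\label{PDE:3}
\end{align}
\end{subequations}
in $\Omega_T=(0,T)\times\Omega$, with $u(0)=u_0$ and $h(0)=h_0$.

The main results of \cite{KPT}, Theorems 4.2 and 4.6 there, assert that \eqref{PDE} has weak
solutions for regular and for singular potentials. The first is proved by minimizing
movements. The second is deduced from the first by a Moreau--Yosida regularization, with a
second round of estimates and compactness arguments. We know of no other proof for this
system, but two further methods are common for related Cahn--Hilliard equations. One
regularizes the potential, applies a Galerkin scheme, and removes the two approximations one
after the other; see, e.g., \cite{CS,Scarpa}. The other invokes an abstract existence theorem
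for evolution equations governed by subdifferentials \cite{AW,KNP}. In that case the
construction of the flow is left to the abstract theorem, and a separate argument is needed
to recover the partial differential equation with a square integrable $\xi$.

\step{Outline of the main results.}
Theorem~\ref{THM:EX} contains both existence theorems of \cite{KPT}, and we obtain it directly
from a sequence of ordinary differential equations. A Galerkin method for a singular
potential meets two obstacles. The projected initial datum may have infinite energy, and the
projected equation controls only the low frequencies of the nonlinearity. Both disappear if
the frequency cut-off and the Lipschitz constant of the regularized nonlinearity $\beta_n$
are the same number $n$. For instance, if $P_n$ is the Galerkin projection, then
\begin{equation}\label{KEY}
\norm{(I-P_n)\beta_n(v)}_{L^2}\le\frac1n\norm{\nabla\beta_n(v)}_{L^2}\le\norm{\nabla v}_{L^2},
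\end{equation}
and the right-hand side is controlled by the energy estimate.

Consequently, there is one set of estimates and one limit. The proof involves no time
discretization, no intermediate existence theorem and no abstract theory of evolution
equations. It rests on the theorems of Parseval, Picard--Lindel\"of, Rellich and
Arzel\`a--Ascoli, on weak compactness in Hilbert spaces, and on three facts about convex
functions of one real variable. It also gives slightly more than \cite{KPT}: the growth and
coercivity conditions on $W_1$ can be dropped, and the dissipation enters the energy
inequality with the factor $1$ instead of $\frac12$. The remaining results of \cite{KPT} on
system \eqref{PDE} are recovered in Corollary~\ref{COR} and Theorem~\ref{THM:CD}.

The simplification comes from matching the two parameters; the other devices are known. The
sign of $\int\beta_n(v)\Delta v$ is a classical tool, see \cite{Brezis71}. The control of the
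mean of $\xi$ through the position of the mean of $u$ is a version of an argument from
\cite{KNP,MZ}, and the nonlinear limit is identified by Minty's trick \cite{Minty}. Continuous
dependence follows from the usual $H^{-1}$ estimate, as it does in \cite{KPT}. Linking a
regularization parameter to a discretization parameter is familiar in numerical analysis; see
\cite{BB} and the discussion in \cite[Section~1]{GST}. There the purpose is to estimate the
distance to a solution whose existence is already known.

\step{Structure of the paper.}
Section~\ref{SEC:PRE} fixes the setting, and Section~\ref{SEC:GF} puts the gradient flow into
operator form. The results are stated in Sections~\ref{SEC:MAIN} and~\ref{SEC:UNI} and proved
in Section~\ref{SEC:PROOFS}.

\section{Notations, assumptions and preliminaries}\label{SEC:PRE}

\subsection{General assumptions}
The following hypotheses are in force throughout.
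\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*,itemsep=.5ex]
\item\label{A1} $\Omega=(\R/\Z)^d$ with $d\ge1$, and $T>0$. In particular, $|\Omega|=1$.
\item\label{A2} $\eps,\kappa>0$, and $G,L\in\R^{d\times d}$ are symmetric. There are
$G_*,L^*\ge0$ such that $Gz\cdot z\ge G_*|z|^2$ and $|Lz|\le L^*|z|$ for all $z\in\R^d$.
\end{enumerate}
We use the following notation.
\begin{enumerate}[label=\textbf{(N\arabic*)},leftmargin=*,itemsep=.5ex]
\item\label{N1} \textbf{Norms and means.}
Function spaces are taken over $\Omega$ unless another domain is shown. The norm and inner
product of $L^2$ are $\norm{\cdot}$ and $(\cdot,\cdot)$. The mean of $v$ is $\mean v$, and
$v^\circ\coloneqq v-\mean v$. If $v\in H^{-1}$ has mean zero, then
$\norm v_{-1}\coloneqq\norm{\nabla(-\Delta)^{-1}v}$. By Parseval's identity,
$|\mean v|+\norm{(-\Delta)^{j/2}v}$ is an equivalent norm on $H^j$ for $j\ge1$, and
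\begin{equation}\label{INTERP}
\norm{v^\circ}\le\norm{\nabla v},\qquad
\norm{v^\circ}^2\le\norm{v^\circ}_{-1}\norm{\nabla v},\qquad
\norm{\nabla v}^2\le\norm v\,\norm{\Delta v}.
\end{equation}
\item \textbf{Frequency cut-off.}
For $n\in\N$, let $V_n$ be the space of real trigonometric polynomials
$\sum_{2\pi|k|\le n}c_ke^{2\pi ik\cdot x}$, where $k\in\Z^d$, and let $P_n$ be the
$L^2$-orthogonal projection onto $V_n$. It preserves means, $P_nv\to v$ in $H^j$ for every
$v\in H^j$, and
\begin{equation}\label{TAIL}
\norm{v-P_nv}\le n^{-1}\norm{\nabla v}\qquad\text{for all }v\in H^1 .
\end{equation}
\end{enumerate}

\subsection{Assumptions on the potential}
One hypothesis covers all potentials considered here.
\begin{enumerate}[label=\textbf{(W)},leftmargin=*]
\item\label{W} $W=W_1+W_2$, where $W_1\colon\R\to[0,+\infty]$ is proper, convex and lower
semicontinuous, and $W_2\in C^1(\R)$ has a derivative with Lipschitz constant $\gamma\ge0$.
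\end{enumerate}
We write $\beta\coloneqq\partial W_1$ and $D(\beta)\coloneqq\{r:\beta(r)\neq\emptyset\}$. The
subdifferential is monotone: $(a-b)(r-s)\ge0$ whenever $a\in\beta(r)$ and $b\in\beta(s)$.

Condition \ref{W} is part of both the hypothesis (R) for regular potentials and the
hypothesis (S) for singular potentials in \cite{KPT}. It admits the quartic, the
Flory--Huggins and the double-obstacle potential in every dimension.

\subsection{Moreau--Yosida regularization}
For $n\in\N$ and $r\in\R$, set
\begin{equation}\label{MY}
W_{1,n}(r)\coloneqq\min_{s\in\R}\Big\{W_1(s)+\frac n2(r-s)^2\Big\}.
\end{equation}
We use three textbook properties of this function \cite[Propositions~2.6 and~2.11]{Brezis73}.
\begin{enumerate}[label=\textbf{(M\arabic*)},leftmargin=*,itemsep=.5ex]
\item\label{M1} $W_{1,n}\in C^1(\R)$, and $\beta_n\coloneqq W_{1,n}'$ is nondecreasing with
Lipschitz constant $n$.
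\item\label{M2} $0\le W_{1,n}(r)\nearrow W_1(r)$ as $n\to\infty$, for every $r\in\R$.
\item\label{M3} $\beta_n(r)\in\beta\big(r-\beta_n(r)/n\big)$ for every $r\in\R$.
\end{enumerate}
If $\phi$ is $W_2$ or $W_{1,n}$, then $\phi'$ is Lipschitz, so
$|\phi(r)-\phi(s)|\le C_\phi(1+|r|+|s|)|r-s|$. Hence $v\mapsto\intO\phi(v)\dx$ is continuous
on $L^2$.

\section{The gradient flow interpretation of the model}\label{SEC:GF}

We introduce the symmetric operators
\[
Av\coloneqq\kappa\Delta^2v-\Div(G\nabla v),\qquad Bv\coloneqq\Div(L\nabla v).
\]
Their Fourier symbols at $z=2\pi k$ are $\kappa|z|^4+Gz\cdot z$ and $-Lz\cdot z$. Thus they
map $V_n$ into itself, their values have mean zero, and
\begin{equation}\label{AB}
\kappa\norm{\Delta^2v}\le\norm{Av},\qquad\norm{Bv}\le L^*\norm{\Delta v}.
\end{equation}
The coupling term in \eqref{F} equals $(Bh,u)$. For smooth $W$, the variational derivatives
of $F$ are therefore
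\begin{equation}\label{VAR}
\frac{\delta F}{\delta u}=-\eps\Delta u+\eps^{-1}W'(u)+Bh,\qquad
\frac{\delta F}{\delta h}=Ah+Bu,
\end{equation}
and \eqref{PDE} reads $\delt u=\Delta\frac{\delta F}{\delta u}$,
$\delt h=-\frac{\delta F}{\delta h}$. The sign of the last term in \eqref{PDE:3} agrees with
the derivation and the weak formulations in \cite{KPT}; the opposite sign in
\cite[(1.2c)]{KPT} is a misprint.

\section{Mathematical analysis}

\subsection{Main results}\label{SEC:MAIN}
We use the same notion of solution for regular and singular potentials.

\begin{definition}\label{DEF}
Let $u_0\in H^1$ and $h_0\in H^2$. We call $(u,\mu,\xi,h)$ a \emph{weak solution} of
\eqref{PDE} if it has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=.5ex]
\item The function $\xi$ is measurable on $\Omega_T$, $\mu\in L^2(0,T;H^1)$, and
\begin{align*}
u&\in H^1(0,T;H^{-1})\cap L^\infty(0,T;H^1)\cap C([0,T];L^2),\\
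h&\in H^1(0,T;L^2)\cap L^\infty(0,T;H^2)\cap C([0,T];H^1).
\end{align*}
\item For almost every $t$ and all $w,\vartheta\in H^1$, $\eta\in H^2$, the product
$\xi(t)\vartheta$ is integrable and
\begin{subequations}\label{WF}
\begin{gather}
\langle\delt u,w\rangle_{H^1}=-(\nabla\mu,\nabla w),\label{WF:1}\\
(\mu,\vartheta)=\eps(\nabla u,\nabla\vartheta)
+\frac1\eps\intO\big(\xi+W_2'(u)\big)\vartheta\dx-(L\nabla h,\nabla\vartheta),\label{WF:2}\\
(\delt h,\eta)+(G\nabla h,\nabla\eta)+\kappa(\Delta h,\Delta\eta)
=(L\nabla u,\nabla\eta).\label{WF:3}
\end{gather}
\end{subequations}
\item $\xi\in\beta(u)$ almost everywhere in $\Omega_T$, $u(0)=u_0$ and $h(0)=h_0$.
\end{enumerate}
\end{definition}

In particular, $u\in D(\beta)$ almost everywhere, and the choice $w=\eta=1$ shows that
$\mean u$ and $\mean h$ are constant in time.

\begin{theo}\label{THM:EX}
Assume \ref{A1}, \ref{A2} and \ref{W}. Let $u_0\in H^1$ and $h_0\in H^2$ satisfy
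\begin{equation}\label{INI}
W_1(u_0)\in L^1,\qquad m\coloneqq\mean{u_0}\in\operatorname{int}D(\beta).
\end{equation}
Then \eqref{PDE} has a weak solution such that $\xi\in L^2(\Omega_T)$,
\begin{equation}\label{REG}
u\in C^{0,\frac14}([0,T];L^2)\cap L^2(0,T;H^2),\qquad
h\in C^{0,\frac12}([0,T];L^2)\cap L^2(0,T;H^4),
\end{equation}
and, for every $t\in[0,T]$,
\begin{equation}\label{ENERGY}
F\big(u(t),h(t)\big)+\int_0^t\big(\norm{\nabla\mu}^2+\norm{\delt h}^2\big)\ds\le F(u_0,h_0).
\end{equation}
\end{theo}

\begin{remark}
We compare this statement with those of \cite{KPT}.
\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=.5ex]
\item A solution in the sense of \cite[Definition~4.5]{KPT} is a weak solution with
$\xi\in L^2(\Omega_T)$ that satisfies \eqref{ENERGY} with a factor $\frac12$ before the
integral. So Theorem~\ref{THM:EX} contains \cite[Theorem~4.6]{KPT}.
\item Under hypothesis (R) of \cite{KPT}, one has $W_1\in C^1(\R)$ and
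$|W_1'(s)|\le C(1+|s|^{p-1})$ for some $p\ge2$ with $H^1\hookrightarrow L^p$. Then
\eqref{INI} holds for every $u_0\in H^1$, and $\xi=W_1'(u)$. So Theorem~\ref{THM:EX} contains
\cite[Theorem~4.2]{KPT}. By H\"older's inequality, every solution in the sense of
\cite[Definition~4.1]{KPT} satisfies Definition~\ref{DEF}, so the results below apply to it.
\item The theorems in \cite{KPT} are printed with $h_0\in L^2$, while the definitions they
refer to require $h_0\in H^2$. The latter is necessary, since a function in
$L^\infty(0,T;H^2)\cap C([0,T];H^1)$ takes all its values in $H^2$.
\end{enumerate}
\end{remark}

The next statement contains \cite[Corollary~4.4]{KPT}.

\begin{corol}\label{COR}
Assume \ref{A1}, \ref{A2} and \ref{W} with $d\le3$, $W\in C^2(\R)$ and
$|W''(s)|\le C(1+s^2)$. Then every weak solution satisfies $u\in L^2(0,T;H^3)$ and
$h\in L^2(0,T;H^4)$.
\end{corol}

\subsection{Uniqueness and continuous dependence on the initial data}\label{SEC:UNI}
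The estimate of \cite[Theorem~4.7]{KPT} holds in the present generality.

\begin{theo}\label{THM:CD}
Assume \ref{A1}, \ref{A2} and \ref{W}. Let $(u_i,\mu_i,\xi_i,h_i)$, $i=1,2$, be weak solutions
with $\mean{u_1(0)}=\mean{u_2(0)}$. Set $u\coloneqq u_2-u_1$, $h\coloneqq h_2-h_1$ and
$a\coloneqq\gamma/\eps+2(L^*)^2/\kappa$. Then, for all $t\in[0,T]$,
\begin{multline}\label{CD}
\norm{u(t)}_{-1}^2+\norm{h(t)}^2
+\int_0^t\big(\eps\norm{\nabla u}^2+2G_*\norm{\nabla h}^2+\kappa\norm{\Delta h}^2\big)\ds\\
\le e^{a^2T/\eps}\big(\norm{u(0)}_{-1}^2+\norm{h(0)}^2\big).
\end{multline}
If the initial data agree, then $u_1=u_2$ and $h_1=h_2$. If moreover $\beta$ is single-valued,
then also $\xi_1=\xi_2$ and $\mu_1=\mu_2$.
\end{theo}

\subsection{Proofs}\label{SEC:PROOFS}

\subsubsection{Proof of Theorem~\ref{THM:EX}}
Constants $C$ may depend on the data and on $T$, but not on $n$ or $t$.

\step{Step 0: The approximate problem.}
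Let $F_n$ be the energy \eqref{F} with $W_{1,n}$ in place of $W_1$. Its gradient flow on
$V_n\times V_n$ is
\begin{subequations}\label{ODE}
\begin{align}
\delt u_n&=\Delta\mu_n,\label{ODE:1}\\
\mu_n&=-\eps\Delta u_n+\eps^{-1}P_n\big(\xi_n+W_2'(u_n)\big)+Bh_n,
\qquad\xi_n\coloneqq\beta_n(u_n),\label{ODE:2}\\
\delt h_n&=-Ah_n-Bu_n,\label{ODE:3}
\end{align}
\end{subequations}
which we start at $(P_nu_0,P_nh_0)$. After inserting \eqref{ODE:2} into \eqref{ODE:1}, this is
an ordinary differential equation with a globally Lipschitz right-hand side. It therefore has
a solution $(u_n,h_n)\in C^1([0,T];V_n\times V_n)$. The means $\mean{u_n}=m$ and
$\mean{h_n}=\mean{h_0}$ are conserved. Since $\delt u_n\in V_n$, the chain rule gives
(cf.~\eqref{VAR})
\begin{equation}\label{ID}
\ddt F_n(u_n,h_n)=(\mu_n,\delt u_n)+(Ah_n+Bu_n,\delt h_n)
=-\norm{\nabla\mu_n}^2-\norm{\delt h_n}^2 .
\end{equation}

\step{Step 1: Energy bounds.}
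Choosing $s=u_0(x)$ in \eqref{MY} and using \eqref{TAIL}, we get
\[
\intO W_{1,n}(P_nu_0)\dx\le\intO W_1(u_0)\dx+\frac n2\norm{u_0-P_nu_0}^2
\le\intO W_1(u_0)\dx+\frac1{2n}\norm{\nabla u_0}^2 .
\]
The other terms of the energy are continuous on $H^1\times H^2$. Hence
\begin{equation}\label{START}
\limsup_{n\to\infty}F_n(P_nu_0,P_nh_0)\le F(u_0,h_0)<\infty .
\end{equation}
We have $W_{1,n}\ge0$, $W_2(s)\ge-C(1+s^2)$ and, by \eqref{AB},
$|(Bh_n,u_n)|\le\frac\kappa4\norm{\Delta h_n}^2+C\norm{u_n}^2$. So there is $K>0$, independent
of $n$, such that
\[
E_n\coloneqq F_n(u_n,h_n)+K\big(1+\norm{u_n}^2\big)
\ge\frac\eps2\norm{\nabla u_n}^2+\frac\kappa4\norm{\Delta h_n}^2 .
\]
By \eqref{ID} and \eqref{ODE:1},
\[
\ddt E_n+\norm{\nabla\mu_n}^2+\norm{\delt h_n}^2=-2K(\nabla\mu_n,\nabla u_n)
\le\frac12\norm{\nabla\mu_n}^2+\frac{4K^2}\eps E_n .
\]
Gronwall's lemma, \eqref{START} and the conservation of the means now yield
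\begin{equation}\label{B1}
\max_{[0,T]}\big(\norm{u_n}_{H^1}+\norm{h_n}_{H^2}\big)
+\int_0^T\big(\norm{\nabla\mu_n}^2+\norm{\delt h_n}^2\big)\dt\le C .
\end{equation}

\step{Step 2: Bounds on the nonlinearity.}
Fix $t$. By \ref{M1}, each difference quotient of $\xi_n$ is the corresponding quotient of the
smooth function $u_n$ multiplied by a number in $[0,n]$. Thus $\xi_n$ is Lipschitz, with
$|\nabla\xi_n|\le n|\nabla u_n|$ and $\nabla\xi_n\cdot\nabla u_n\ge0$ almost everywhere. By
\eqref{TAIL} and an integration by parts,
\begin{equation}\label{TWO}
\norm{\xi_n-P_n\xi_n}\le\norm{\nabla u_n}\le C,\qquad(\xi_n^\circ,-\Delta u_n)\ge0 .
\end{equation}
The first of these inequalities is \eqref{KEY}. The mean-free part of \eqref{ODE:2} can be
written as
\[
\xi_n^\circ-\eps^2\Delta u_n
=\eps\mu_n^\circ-\eps Bh_n-\big(P_nW_2'(u_n)\big)^\circ+(\xi_n-P_n\xi_n).
\]
On the right, $\norm{\mu_n^\circ}\le\norm{\nabla\mu_n}$, and the other three terms are bounded
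in $L^2$ by \eqref{AB}, \eqref{B1} and \eqref{TWO}. The two summands $\xi_n^\circ$ and
$-\eps^2\Delta u_n$ on the left have a nonnegative inner product. Therefore
\begin{equation}\label{B2}
\norm{\xi_n^\circ}^2+\eps^4\norm{\Delta u_n}^2\le C\big(1+\norm{\nabla\mu_n}^2\big).
\end{equation}

To bound the mean of $\xi_n$, use \eqref{INI} to fix $\delta>0$ with $W_1(m\pm\delta)<\infty$.
By convexity and \ref{M2},
\[
\xi_n\,(m\pm\delta-u_n)\le W_{1,n}(m\pm\delta)-W_{1,n}(u_n)\le W_1(m\pm\delta).
\]
Integrating over $\Omega$ and recalling that $\mean{u_n}=m$, we obtain
\begin{equation}\label{B3}
\pm\delta\mean{\xi_n}\le(\xi_n^\circ,u_n)+W_1(m\pm\delta)\le C\big(1+\norm{\xi_n^\circ}\big).
\end{equation}
Finally, \eqref{ODE} and \eqref{AB} give
\[
\norm{\delt u_n}_{-1}=\norm{\nabla\mu_n},\quad
\eps\mean{\mu_n}=\mean{\xi_n+W_2'(u_n)},\quad
\kappa\norm{\Delta^2h_n}\le\norm{\delt h_n}+L^*\norm{\Delta u_n}.
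\]
Together with \eqref{B1}, \eqref{B2}, \eqref{B3} and the norm equivalence in \ref{N1}, this
shows that
\begin{equation}\label{B4}
\int_0^T\Big(\norm{\delt u_n}_{-1}^2+\norm{u_n}_{H^2}^2+\norm{\mu_n}_{H^1}^2+\norm{\xi_n}^2
+\norm{\delt h_n}^2+\norm{h_n}_{H^4}^2\Big)\dt\le C .
\end{equation}

\step{Step 3: Convergence to a weak solution.}
The bounds on the time derivatives in \eqref{B4} give the first of the estimates
\begin{equation}\label{HOLDER}
\begin{aligned}
\norm{u_n(t)-u_n(s)}_{-1}+\norm{h_n(t)-h_n(s)}&\le C|t-s|^{1/2},\\
\norm{u_n(t)-u_n(s)}+\norm{\nabla h_n(t)-\nabla h_n(s)}&\le C|t-s|^{1/4},
\end{aligned}
\end{equation}
and the second follows from it by \eqref{INTERP} and \eqref{B1}. Bounded subsets of
$H^1\times H^2$ are precompact in $L^2\times H^1$. By the Arzel\`a--Ascoli theorem, a
subsequence therefore satisfies
\begin{equation}\label{CONV}
(u_n,h_n)\to(u,h)\quad\text{in }C([0,T];L^2\times H^1).
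\end{equation}
We may also assume that the six sequences in \eqref{B4} converge weakly, in the corresponding
Hilbert spaces, to $\delt u$, $u$, $\mu$, $\xi$, $\delt h$ and $h$. The limit inherits the
bounds \eqref{B1}, \eqref{B4} and \eqref{HOLDER}, so it has all the asserted regularity. By
\eqref{CONV}, it attains the initial data.

Since $W_2'$ is Lipschitz, $W_2'(u_n)\to W_2'(u)$ in $L^2(\Omega_T)$. The projections $P_n$ are
self-adjoint on $L^2(\Omega_T)$ and converge strongly to the identity. Hence
$P_n(\xi_n+W_2'(u_n))\rightharpoonup\xi+W_2'(u)$ in $L^2(\Omega_T)$. All other terms in
\eqref{ODE} are linear, so the limit satisfies \eqref{WF}.

To see that $\xi\in\beta(u)$, set $\zeta\coloneqq\beta_1(u+\xi)$ and $v\coloneqq u+\xi-\zeta$.
Both functions lie in $L^2(\Omega_T)$. By \ref{M3}, we have $\zeta\in\beta(v)$ and
$\xi_n\in\beta(u_n-\xi_n/n)$ almost everywhere. Moreover, $u_n-\xi_n/n\to u$ strongly in
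$L^2(\Omega_T)$ by \eqref{B4} and \eqref{CONV}. The monotonicity of $\beta$ thus gives
\[
0\le\iint_{\Omega_T}(\xi_n-\zeta)\Big(u_n-\frac{\xi_n}n-v\Big)\dx\dt
\;\longrightarrow\;\iint_{\Omega_T}(\xi-\zeta)(u-v)\dx\dt=-\norm{u-v}_{L^2(\Omega_T)}^2 .
\]
So $u=v$, and therefore $\xi=\zeta\in\beta(u)$ almost everywhere.

\step{Step 4: Energy dissipation law.}
Fix any $t\in[0,T]$. For every $j\in\N$, \ref{M2} and \eqref{CONV} give
\[
\liminf_{n\to\infty}\intO W_{1,n}(u_n(t))\dx\ge\lim_{n\to\infty}\intO W_{1,j}(u_n(t))\dx
=\intO W_{1,j}(u(t))\dx,
\]
and the right-hand side increases to $\intO W_1(u(t))\dx$ as $j\to\infty$. By \eqref{B1} and
\eqref{CONV}, $(u_n(t),h_n(t))$ converges to $(u(t),h(t))$ weakly in $H^1\times H^2$ and
strongly in $L^2\times H^1$. Hence the terms of the energy that contain $W_2$, $G$ or $L$
converge. The two remaining terms and the dissipation integral are weakly lower
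semicontinuous. Integrating \eqref{ID} over $(0,t)$, taking the lower limit and using
\eqref{START}, we arrive at \eqref{ENERGY}.
\qed

\subsubsection{Proof of Theorem~\ref{THM:CD}}
The difference $u$ has mean zero, and $y\coloneqq\norm u_{-1}^2+\norm h^2$ is absolutely
continuous by Definition~\ref{DEF}(i). We subtract the two weak formulations and take
$w=(-\Delta)^{-1}u$, $\vartheta=u$ and $\eta=h$. The first equation becomes
$\frac12\ddt\norm u_{-1}^2=-(\mu_2-\mu_1,u)$. We insert the second and add the third. Since
$(\xi_2-\xi_1)u\ge0$, it follows from \eqref{AB}, \eqref{INTERP} and Young's inequality that
\begin{align*}
\frac12y'+\eps\norm{\nabla u}^2+G_*\norm{\nabla h}^2+\kappa\norm{\Delta h}^2
&\le\frac\gamma\eps\norm u^2-2(Bh,u)
\le\frac\kappa2\norm{\Delta h}^2+a\norm u^2\\
&\le\frac\kappa2\norm{\Delta h}^2+\frac\eps2\norm{\nabla u}^2+\frac{a^2}{2\eps}\,y .
\end{align*}
Thus the left-hand side $Y(t)$ of \eqref{CD} satisfies $Y'\le(a^2/\eps)Y$ almost everywhere,
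and \eqref{CD} follows from Gronwall's lemma. For equal initial data we get $u_1=u_2$ and
$h_1=h_2$. If $\beta$ is single-valued, then $\xi_1=\xi_2$, and \eqref{WF:2} gives
$\mu_1=\mu_2$.
\qed

\subsubsection{Proof of Corollary~\ref{COR}}
Here $W_1\in C^1(\R)$ has at most quartic growth and $H^1\hookrightarrow L^6$, so \eqref{INI}
holds. By Theorem~\ref{THM:CD}, the given solution is the one from Theorem~\ref{THM:EX}, and
it satisfies \eqref{REG}. For almost every $t$ we have $u(t)\in H^2\hookrightarrow L^\infty$,
and the chain rule and H\"older's inequality give
\[
\norm{\nabla W'(u)}\le C\norm{1+u^2}_{L^3}\norm{\nabla u}_{L^6}
\le C\big(1+\norm u_{H^1}^2\big)\norm u_{H^2}.
\]
The right-hand side belongs to $L^2(0,T)$. Hence
$\eps\Delta u=\eps^{-1}W'(u)+Bh-\mu$ lies in $L^2(0,T;H^1)$, and \ref{N1} yields
$u\in L^2(0,T;H^3)$.
\qed

\end{document}
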